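\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\co}{\colon\thinspace}

\title[Aspherical manifolds as retracts]{Aspherical manifolds as retracts:
a direct construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Belegradek showed that a closed aspherical triangulated $n$--manifold $B$ is a
retract of a closed aspherical $(n{+}1)$--manifold $N$ that has nonzero
simplicial volume and whose fundamental group is hyperbolic relative to
$\pi_1(B)$. We give a direct proof. The manifold $N$ is a fibre product of
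$B\times S^1$ with a region cut out of a hyperbolic manifold by $n+2$ explicit
inequalities. The proof quotes no hyperbolization theorem and no combination
theorem, and it uses no bounded cohomology. It also shows that $N$, or a double
cover of $N$, maps with nonzero degree to a closed hyperbolic manifold.
\end{abstract}

\maketitle

\section{Introduction}

Hyperbolization of polyhedra, introduced by Gromov~\cite{Gro87} and developed by
Davis and Januszkiewicz~\cite{DJ} and by Charney and Davis~\cite{CD}, is one of
the few sources of high-dimensional aspherical manifolds with hyperbolic or
relatively hyperbolic fundamental group. The purpose of this note is to give a
simpler proof of the following application.

\begin{thm}[Belegradek~\cite{Bel06}]\label{thm:intro}
Let $B$ be a closed aspherical triangulated manifold of dimension $n\ge1$, and
let $\pi_1(B)$ be hyperbolic relative to $H_1,\dots,H_k$. Then there is an
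embedding $i$ of $B$ into a closed aspherical triangulated $(n{+}1)$--manifold
$N$ such that
\begin{itemize}
\item $i(B)$ is a retract of $N$,
\item the simplicial volume of $N$ is nonzero,
\item $\pi_1(N)$ is hyperbolic relative to $i_*(H_1),\dots,i_*(H_k)$.
\end{itemize}
\end{thm}

We prove the more general form given in~\cite[Theorem 3.1]{Bel06}, which treats
several manifolds at once, together with its PL and smooth versions; see
Theorem~\ref{thm:main}.

The argument in~\cite{Bel06} is brief because it rests on a chain of substantial
results. Gromov's cylinder construction, an induction on dimension, is followed
by the strict hyperbolization of cube complexes~\cite{CD}. The composite is made
relative as in Davis, Januszkiewicz and Weinberger~\cite{DJW}, and the output is
relatively hyperbolic by the main theorem of~\cite{Bel07}. One then doubles and
applies Dahmani's combination theorem~\cite{Dah}. The simplicial volume is
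handled by a theorem of Yamaguchi~\cite{Yam} or of Mineyev~\cite{Min}. Later work
refines or varies these constructions (see Avramidi, Okun and Schreve~\cite{AOS},
Lafont and Ruffoni~\cite{LR}, and Bustamante, Reyes and Riolo~\cite{BRR}), but it
still passes through strict hyperbolization. The recent asphericalization of
Lim~\cite{Lim} is also inductive, and gives up the curvature bound.

None of the results in this chain is quoted here. There are three
simplifications.
\begin{enumerate}
\item The two hyperbolization procedures are replaced by one formula,
\eqref{eq:g} below. Each of its inequalities involves at most two coordinates, so
the link condition can be read off from it.
\item We build the closed manifold $N$ in one step. Its asphericity and relative
hyperbolicity both come from a single $CAT(-1)$ complex, so no combination
theorem is needed.
\item The simplicial volume is nonzero because, after passing to a double cover
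if necessary, one of $2^{n+2}$ explicit maps from $N$ to a closed hyperbolic
manifold has nonzero degree.
\end{enumerate}
From~\cite{CD} we take only the existence of a hyperbolic manifold with
orthogonal mirrors (Theorem~\ref{thm:CD}). The other inputs are general facts,
stated in Sections~\ref{sec:main} and~\ref{sec:smooth}.

Several ideas are borrowed. Replacing simplices by means of a fibre product is
due to Williams~\cite{Wil}, and is used in~\cite{DJ,CD}. Formula~\eqref{eq:g} was
found by unwinding Gromov's cylinder construction. Proving asphericity by coning
off in the universal cover is the method of~\cite{DJW}, and applying Bowditch's
fine graph criterion to the resulting complex is the method of~\cite{Bel07}; we
give complete proofs of both steps, but claim no novelty for them. What we have
not seen elsewhere is the closed formula and the degree argument.

\section{A hyperbolized simplex given by inequalities}\label{sec:simplex}

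Fix $d\ge2$. The following is part of~\cite[Theorem 6.1]{CD}; the manifold is the
quotient of hyperbolic space by a congruence subgroup of an arithmetic lattice.

\begin{thm}[Charney--Davis]\label{thm:CD}
There is a closed connected orientable hyperbolic $d$--manifold $M$ with
commuting isometric involutions $r_1,\dots,r_d$ and closed orientable totally
geodesic hypersurfaces $Y_1,\dots,Y_d$ such that $Y_j$ is a component of the fixed
set of $r_j$, the $Y_j$ meet orthogonally, and $Y_1\cap\dots\cap Y_d$ is a single
point.
\end{thm}

Wrapping a bicollar of $Y_j$ once around a circle gives a smooth map
$\phi_j\co M\to\R/\frac\pi2\Z$ that has $0$ as a regular value, with
$\phi_j^{-1}(0)=Y_j$. Let $\pr\co\widehat M\to M$ be the finite cover
\[
\widehat M=\{(x,\theta_1,\dots,\theta_d)\in M\times(\R/2\pi\Z)^d:\
\theta_j\equiv\phi_j(x) \bmod \tfrac\pi2 \text{ for all } j\}.
\]
Over $Y_j$ exactly one of $\cos\theta_j$, $\sin\theta_j$ vanishes, and elsewhere
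neither does. Define functions on $\widehat M$ by
\begin{equation}\label{eq:g}
g_0=\sin\theta_1,\qquad
g_i=\max(\cos\theta_i,\ \sin\theta_{i+1})\quad(0<i<d),\qquad
g_d=\cos\theta_d .
\end{equation}

Suppose that $g_1=\dots=g_d=0$ and $g_0\ge0$ at some point. If $\cos\theta_i=0$
and $i>1$, then $g_{i-1}=0$ forces $\sin\theta_i=-1$ and $\cos\theta_{i-1}=0$.
Descending from $i=d$, we find that
$\theta=(\frac\pi2,-\frac\pi2,\dots,-\frac\pi2)$. Since the $Y_j$ have one common
point, there is exactly one such point $p\in\widehat M$. Note that $g_0(p)=1$, and
that $g_i=\cos\theta_i$ near $p$ for $i\ge1$.

Let $X$ be the component of $\{g_0\ge0,\dots,g_d\ge0\}$ that contains $p$, and put
\[
X_i=X\cap\{g_i=0\},\qquad S(x)=\{i: x\in X_i\}.
\]
Thus $X_1\cap\dots\cap X_d=\{p\}$, and the $g_i$ have no common zero on $X$. Lift
to $\widehat M$ a geodesic triangulation of $M$ in which the $Y_j$ are
subcomplexes, and subdivide it barycentrically. Then $X$ and the $X_i$ are full
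subcomplexes. Let $\Delta$ be the standard $d$--simplex, with vertices
$e_0,\dots,e_d$ and barycentric coordinates $t_0,\dots,t_d$.

\begin{lem}\label{lem:local}
Let $x\in X$.
\begin{enumerate}
\item There are geodesic normal coordinates $u_1,\dots,u_d$ centred at $x$, and
disjoint sets $A_i$, $i\in S(x)$, each consisting of one or two indices, such that
near $x$ the function $g_i$ has the same sign as $\max_{j\in A_i}u_j$.
\item A neighborhood of $x$ in $X$ is PL homeomorphic to a neighborhood in
$\Delta$ of any point whose vanishing coordinates are indexed by $S(x)$, with
$X_i$ corresponding to $\{t_i=0\}$.
\end{enumerate}
Moreover, every $X_i$ is nonempty.
\end{lem}

\begin{proof}
The $Y_j$ are totally geodesic and orthogonal. So we can choose the coordinates
in such a way that if $\cos\theta_j$ or $\sin\theta_j$ vanishes at $x$, then that
function has the sign of $u_j$ nearby. For $i\in S(x)$, let $A_i$ index the terms
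of $g_i$ that vanish at $x$; any other term of $g_i$ is negative. Each cosine and
each sine occurs once in~\eqref{eq:g}, and $\cos\theta_j$, $\sin\theta_j$ never
vanish together, so the $A_i$ are disjoint. This proves (1).

By (1), $X$ is locally the product of a Euclidean space with one half-line or one
three-quarter plane for each $i\in S(x)$. A three-quarter plane is PL homeomorphic
to a half-plane, which gives (2).

Finally, $X_2\cap\dots\cap X_d$ is a compact $1$--manifold by (2). One of its
boundary points is $p$, and any other lies in $X_0$. Hence $X_0\neq\emptyset$, and
the other $X_i$ contain $p$.
\end{proof}

Fix a continuous map $f=(f_0,\dots,f_d)\co X\to\Delta$ such that
\begin{equation}\label{eq:f}
f_i^{-1}(0)=X_i\ \text{ for all $i$, and $f$ is a homeomorphism over a
neighborhood of $e_0$.}
\end{equation}
One such map is $(g_0,\dots,g_d)/\sum g_i$. Patching it with the chart of
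Lemma~\ref{lem:local}(2) at $p$ by a partition of unity, we get another that is PL
near $p$.

Now let $K$ be a finite flag complex that is a union of $d$--simplices, and let
$c\co K\to\Delta$ be a simplicial map that is injective on each simplex. We say
that a vertex $v$ has \emph{color} $i$ if $c(v)=e_i$. Put
\[
Z=\{(x,y)\in X\times K: f(x)=c(y)\}.
\]
Over each $d$--simplex $\sigma$ of $K$ lies a copy $X_\sigma$ of $X$. The copies of
a point $x$ in $X_\sigma$ and $X_{\sigma'}$ coincide exactly when $\sigma$ and
$\sigma'$ share their vertex of color $i$ for every $i\notin S(x)$. Thus $Z$ is a
piecewise hyperbolic simplicial complex. By Lemma~\ref{lem:local}(2), $Z$ near
$(x,y)$ is PL homeomorphic to $K$ near $y$.

Recall that a spherical complex is \emph{all-right} if its edges have length
$\pi/2$.

\begin{lem}\label{lem:flag}
The link of every point of $Z$ is isometric to an all-right flag complex.
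\end{lem}

\begin{proof}
Consider a point $(x,y)$, with $y$ interior to the simplex $\tau$ of $K$. The unit
sphere at $x$ is an all-right flag complex with vertices
$\pm\partial_j=\pm\partial/\partial u_j$. By Lemma~\ref{lem:local}(1), the link $L$
of $x$ in $X$ consists of the simplices that contain none of the sets
$\{-\partial_j:j\in A_i\}$. These sets have at most two elements, so $L$ is flag.

Give $+\partial_j$ the color $i$ if $j\in A_i$, and leave the other vertices of $L$
uncolored. For $i\in S(x)$, the directions interior to a simplex $\alpha$ of $L$
leave $X_i$ exactly when $\alpha$ has a vertex of color $i$. Hence the simplices of
the link of $(x,y)$ are the pairs $(\alpha,\beta)$, where $\alpha$ is a simplex of
$L$ and $\beta$ is a possibly empty simplex of the link of $\tau$ in $K$ with the
same set of colors as $\alpha$. Such a pair is a copy of $\alpha$, and is
determined by its vertices.

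Given pairwise adjacent vertices of this link, their first entries are distinct
and span a simplex $\alpha$, because $L$ is flag. Their second entries span a
simplex $\beta$, because the link of $\tau$ is flag. The given vertices then span
$(\alpha,\beta)$.
\end{proof}

\section{Main result}\label{sec:main}

We use the following general facts.
\begin{enumerate}
\item[(A)] A finite-dimensional all-right flag complex is $CAT(1)$. A simply
connected piecewise hyperbolic complex with finitely many shapes and $CAT(1)$
vertex links is $CAT(-1)$. It is therefore contractible and Gromov hyperbolic, and
it is quasi-isometric to its $1$--skeleton. See~\cite[Chapters I.7 and II.5]{BH}.
\item[(B)] A graph is \emph{fine} if, for each $\ell$, every edge lies in only
finitely many circuits of length at most $\ell$. By Bowditch's
definition~\cite[Definition 2]{Bow}, a group is hyperbolic relative to infinite
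finitely generated subgroups $P_1,\dots,P_m$ if it acts on a connected fine
hyperbolic graph, with finite quotient and finite edge stabilizers, so that the
$P_k$ represent the conjugacy classes of infinite vertex stabilizers.
\item[(C)] If $G$ is hyperbolic relative to $P_1,\dots,P_m$ and each $P_k$ is
hyperbolic relative to a finite family $\mathcal H_k$, then $G$ is hyperbolic
relative to $\mathcal H_1\cup\dots\cup\mathcal H_m$ (Dru\c tu and
Sapir~\cite[Corollary 1.14]{DS}).
\item[(D)] Simplicial volume is multiplicative under finite covers. It is nonzero
for any closed oriented manifold that maps with nonzero degree to a closed
oriented hyperbolic manifold of dimension at least $2$ (Gromov and Thurston,
see~\cite{Gro82}).
\end{enumerate}

\begin{thm}\label{thm:main}
Let $B_1,\dots,B_m$ be closed aspherical triangulated manifolds of dimension
$n\ge1$, and let $\pi_1(B_k)$ be hyperbolic relative to a finite family of
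subgroups $\mathcal H_k$. Then the $B_k$ embed in a closed aspherical triangulated
$(n{+}1)$--manifold $N$ so that
\begin{itemize}
\item each $B_k$ is a retract of $N$,
\item $\pi_1(N)$ is hyperbolic relative to
$\mathcal H_1\cup\dots\cup\mathcal H_m$,
\item $N$ or a double cover of $N$ maps with nonzero degree to a closed
hyperbolic manifold, and so $N$ has nonzero simplicial volume.
\end{itemize}
If the $B_k$ are PL or smooth, then $N$, the embeddings and the retractions can be
taken to be PL or smooth, respectively.
\end{thm}

Theorem~\ref{thm:intro} is the case $m=1$. The smooth version is deferred to
Section~\ref{sec:smooth}.

\begin{proof}
\emph{Step 1: the manifold and the retractions.}
Put $d=n+1$ and $B=B_1\sqcup\dots\sqcup B_m$. Let $W$ be the connected sum of the
manifolds $B_k\times S^1$, formed away from bicollars $B_k\times[-1,1]$ of the
fibres $B_k$. Then $W\setminus B$ is connected. Also $W$ retracts onto each $B_k$:
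collapse the other summands, and project.

Triangulate the complement of the open bicollars, attach a cone with apex $v_k$
over $B_k\times\{-1,1\}$ for each $k$, and let $K$ be the barycentric subdivision of
the result. Let $q\co W\to K$ be the map that is the identity outside the
bicollars and sends each half of $\{b\}\times[-1,1]$ linearly onto the segment from
$v_k$ to $(b,\pm1)$. It collapses $B_k$ to $v_k$ and is a homeomorphism elsewhere.
The complex $K$ is flag. Sending the barycenter of each $i$--simplex to $e_i$
defines $c\co K\to\Delta$, with $c(v_k)=e_0$. Form $Z$ as in
Section~\ref{sec:simplex}, and define
\[
N=\{(x,w)\in X\times W: f(x)=c(q(w))\}.
\]

By~\eqref{eq:f}, the projection $N\to W$ is a homeomorphism over a neighborhood of
$B$, and we identify $B_k$ with $\{p\}\times B_k\subset N$. The composite
$N\to W\to B_k$ is a retraction. The map $(x,w)\mapsto(x,q(w))$ collapses $B_k$ to
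the vertex $z_k=(p,v_k)$ of $Z$, and identifies $N\setminus B$ with
$Z\setminus\{z_1,\dots,z_m\}$. The latter is locally homeomorphic to
$K\setminus\{v_1,\dots,v_m\}\cong W\setminus B$. So $N$ is a closed $d$--manifold.

Any two $d$--simplices of $K$ are joined by a chain of $d$--simplices meeting in
facets. Since $X$ is connected and no $X_i$ is empty, $Z$ is connected, and hence
so is $N$.

To triangulate $N$, take $f$ to be PL near $p$. For small $\varepsilon$, the
projection $Z\to K$ is then a PL homeomorphism over the cones
$q(B_k\times[-\varepsilon,\varepsilon])$, and $N$ is obtained from the polyhedron
$Z$ by replacing these cones with the cylinders
$B_k\times[-\varepsilon,\varepsilon]$. Thus $N$ is a polyhedron containing $B$ as a
subpolyhedron, and it is a PL manifold if the $B_k$ are. The retractions can be
made PL by relative simplicial approximation. The remaining steps apply to any $f$
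satisfying~\eqref{eq:f}.

\smallskip
\emph{Step 2: asphericity.}
Being a retract, $B_k$ is $\pi_1$--injective in $N$. So its lifts to the universal
cover $\widetilde N$ are contractible. Let $Q$ be obtained from $\widetilde N$ by
collapsing each lift of each $B_k$ to a point, which we call a \emph{cone point}.
The lifts are disjoint and bicollared, so $\widetilde N\to Q$ is a homotopy
equivalence. In particular $Q$ is simply connected.

Off the cone points, $Q$ is a covering space of $Z\setminus\{z_1,\dots,z_m\}$. No
two of the $z_k$ are adjacent, since they all lie over $p$. Hence the simplices of
$Z$ lift, and make $Q$ a piecewise hyperbolic simplicial complex with finitely many
shapes. (Its weak and metric topologies have the same homotopy
type~\cite{Dow}.) Every link in $Q$ is a covering space of a link in $Z$, and a
covering space of a flag complex is flag. By Lemma~\ref{lem:flag} and (A), $Q$ is
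$CAT(-1)$. Therefore $Q$ and $\widetilde N$ are contractible.

\smallskip
\emph{Step 3: relative hyperbolicity.}
The group $\pi_1(N)$ acts on the $1$--skeleton of $Q$, which is a connected
hyperbolic graph by (A). The quotient is finite and the action is free off the
cone points, so edge stabilizers are trivial. The cone points over $z_k$ form one
orbit, and their stabilizers are the conjugates of $\pi_1(B_k)$, which is infinite
because $n\ge1$. By (B) and (C), it remains to show that the graph is fine.

Let $\lambda$ be the greatest length of an edge. Choose $\rho>0$ so that the closed
$\rho$--ball about each vertex $v$ is a hyperbolic cone on the link of $v$, and
meets only simplices that contain $v$. Consider a circuit through $v$ with at most
$\ell$ edges. Removing the open ball leaves a path of length at most $\ell\lambda$.
The closed ball is convex, so nearest-point projection onto it does not increase
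length~\cite[II.2.4]{BH}. This projection moves the path into the boundary sphere
and fixes its endpoints. Hence the two edges of the circuit at $v$ are at distance
at most $\ell\lambda/\sinh\rho$ in the path metric of the link of $v$.

That link covers a finite complex, so its bounded subsets contain only finitely
many vertices. Thus each edge of a circuit of length at most $\ell$ leaves only
finitely many possibilities for the next edge, and the graph is fine.

\smallskip
\emph{Step 4: simplicial volume.}
Suppose first that $W$ is oriented. Orient $X$ by means of $M$. Give $X_\sigma$ the
same or the opposite orientation according as $c|_\sigma$ preserves or reverses
orientation. Adjacent simplices receive opposite signs, so these orientations fit
together on $N\setminus B$. Near $B$ they agree, up to a global sign, with the
orientation of $W$. So $N$ is oriented.

Put $a_0=\sin\theta_1$ and $a_i=\cos\theta_i$ for $i\ge1$, and put $r_0=r_1$. Then
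$a_i\le g_i$, and $r_i$ fixes $\pr(x)$ whenever $a_i(x)=0$. Fix a $d$--simplex
$\sigma$ of $K$ that contains no $v_k$, and let $V_i\subset W$ be the open star of
its vertex of color $i$. Set
\[
O_i=\{(x,w)\in N: a_i(x)>0,\ w\in V_i\}\qquad(0\le i\le d).
\]
If $(x,w)\in N$ and $a_i(x)>0$, then $f_i(x)>0$, so $w$ lies in the set
$\{t_i\circ c\circ q>0\}$, of which $V_i$ is a component. Hence $O_i$ is open and
closed in $\{a_i>0\}$, and $a_i$ vanishes on its frontier. Since the $r_i$ commute,
it follows that for every $T\subset\{0,\dots,d\}$ the map
\[
\psi_T\co N\to M,\qquad
\psi_T(x,w)=\Bigl(\ \prod_{i\in T,\ (x,w)\in O_i} r_i\Bigr)(\pr(x))
\]
is continuous.

An open $d$--simplex $\alpha$ of $Z$ is either contained in $O_i$ or disjoint from
it. Let $I(\alpha)=\{i:\alpha\subset O_i\}$, and let $\epsilon(\alpha)=\pm1$ be the
local degree of $\psi_\emptyset$ on $\alpha$. Each $\psi_T$ is a local isometry on
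$\alpha$, and each $r_i$ reverses orientation, so
\[
\deg(\psi_T)\vol(M)=\sum_\alpha(-1)^{|T\cap I(\alpha)|}\,
\epsilon(\alpha)\vol(\alpha).
\]
Multiply by $(-1)^{|T|}$ and sum over $T$. The terms belonging to $\alpha$ cancel
unless $I(\alpha)=\{0,\dots,d\}$, which leaves
\[
\vol(M)\sum_T(-1)^{|T|}\deg(\psi_T)
=2^{d+1}\sum_{\alpha\subset O_0\cap\dots\cap O_d}\epsilon(\alpha)\vol(\alpha).
\]
Now $V_0\cap\dots\cap V_d$ is the interior of $\sigma$. So $O_0\cap\dots\cap O_d$ is
the part of the single copy $X_\sigma$ on which all the $a_i$ are positive. It is
nonempty, because $a_i=g_i$ near $p$, and $\epsilon$ is constant on it. The right
side is therefore nonzero, and some $\psi_T$ has nonzero degree.

If $W$ is not orientable, replace $W$ by its orientation cover and $N$ by the
induced double cover. Choose a lift of $\sigma$, and replace each contractible set
$V_i$ by the lift that meets it. The same argument applies. In either case $N$ has
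nonzero simplicial volume by (D).
\end{proof}

\begin{rmk}
Taking $\mathcal H_k=\{\pi_1(B_k)\}$ gives assertion (II) of~\cite{Bel06}. If $m=1$
and $\pi_1(B_1)$ is hyperbolic, then taking $\mathcal H_1$ to consist of the trivial
subgroup shows that $\pi_1(N)$ is hyperbolic, which is assertion (I) there.
\end{rmk}

\begin{rmk}
The double used in~\cite{Bel06} contains two copies of each $B_k$, one for each end
of $B_k\times[0,1]$, and the argument there makes both of them peripheral. To get
one copy, as in the statement, one should glue the two ends to each other; compare
the hyperbolized mapping tori of~\cite[Section 5]{LR}. Starting from
$B_k\times S^1$ has the same effect.
\end{rmk}

\section{The smooth category}\label{sec:smooth}

As in~\cite{DJ,CD}, we regard the fibre product as a transverse zero set. We then
smooth its equation. Recall that the \emph{generalized derivatives} of a Lipschitz
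map at a point are the convex combinations of limits of its derivatives at nearby
points. If they are all invertible on a fixed subspace, then the implicit function
theorem holds with respect to that subspace (Clarke~\cite[Section 7.1]{Cla}). We
also use the fact that a proper topological submersion whose fibres are manifolds
is a locally trivial bundle~\cite[Essay II, Section 1]{KS}.

\begin{proof}[Proof of Theorem~\ref{thm:main} for smooth $B_k$]
Choose $W$, the bicollars, the retractions $W\to B_k$ and the triangulation in
Step~1 to be smooth. Take $f=(g_0,\dots,g_d)/\sum g_i$, regarded as a map from a
small compact neighborhood $X^+$ of $X$ in $\widehat M$ to the affine span of
$\Delta$. Then $f^{-1}(\Delta)=X$, and $f$ is a diffeomorphism near $p$. The maps $f$
and $\bar c=c\circ q$ are Lipschitz, and $N$ is the zero set of
$F(x,w)=f(x)-\bar c(w)$ on $X^+\times W$. The values of $F$ lie in the
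$d$--dimensional space $E=\{\sum t_i=0\}$.

Let $(x,w)\in N$, with $q(w)$ interior to the simplex $\tau$, and put $S=S(x)$. The
terms of the $g_i$, $i\in S$, that vanish at $x$ involve distinct angles
$\theta_j$, so their differentials are independent. For $i\in S$, choose
$\xi_i\in T_x\widehat M$ along which the vanishing terms of $g_i$ have derivative $1$,
and those of the other $g_{i'}$, $i'\in S$, have derivative $0$. Every generalized
derivative of $f$ at $x$ sends $\xi_i$ to a vector whose $S$--coordinates are
$\delta_{ii'}/\sum_jg_j(x)$. Every generalized derivative of $\bar c$ at $w$ maps
$T_w\tau$ isomorphically onto $\{t\in E:t_i=0\text{ for }i\in S\}$; for $w\in B$ we
take $T_w\tau=0$. Hence every generalized derivative of $F$ at $(x,w)$ is invertible
on $\operatorname{span}(\xi_i)\oplus T_w\tau$.

Approximate $f$ and $\bar c$ by smooth maps $f^1$ and $\bar c^{\,1}$, using
convolution and a partition of unity, with $f^1=f$ near $p$. Let $f^s$ and
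$\bar c^{\,s}$, $0\le s\le1$, be the linear homotopies from $f$ and $\bar c$ to these
maps, and let $N^s$ be the zero set of $f^s-\bar c^{\,s}$. For fine approximations,
$N^s$ lies close to $N$, and the derivatives of $f^s-\bar c^{\,s}$ are close to convex
combinations of derivatives of $F$ at nearby points. By compactness of $N$, the
invertibility above persists along every $N^s$. So $N^1$ is a closed smooth
manifold, and $\bigcup_s N^s\times\{s\}\to[0,1]$ is a proper topological submersion.
It is therefore a product, and $N^1$ is homeomorphic to $N$.

Over a neighborhood of $B$, the set $N^s$ is the graph of
$f^{-1}\circ\bar c^{\,s}$. This gives a continuous family of embeddings
$B_k\to N^s$, which is the inclusion for $s=0$ and is smooth for $s=1$. The smooth
map $N^1\to W\to B_k$ is a retraction onto the last of them. The other conclusions
depend only on the homeomorphism type of $N$ and the homotopy classes of the
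embeddings, so they hold for $N^1$ by Steps 2--4.
\end{proof}

\end{document}
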